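\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\M}{{\mathbb M}}
\title{Independent profinite words need not be freely separated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every free profinite group of sufficiently large finite rank contains two elements whose images in each finite group are independent, but which do not lie in complementary free factors. This answers a question of Lubotzky and disproves a recent conjecture. The elements are built one chief factor at a time, so that their distributions are uniform except where the Monster occurs.
\end{abstract}

\section{Introduction}

Let $F$ be a free profinite group of finite rank. Two elements $w_1,w_2\in F$ are {\sl independent} if, for every finite group $G$ and a uniformly random continuous homomorphism $\rho:F\to G$, the images $\rho(w_1)$ and $\rho(w_2)$ are independent. They are {\sl freely separated} if $F$ is a free profinite product $L_1\amalg L_2$ of closed subgroups with $w_i\in L_i$. Freely separated elements are clearly independent. For abstract free groups the converse is proved in the recent preprint~\cite[Theorem 1.5]{IW}. Lubotzky asked whether it also holds for arbitrary elements of $F$, and Conjecture~1.20 of~\cite{IW} asserts that it does. We show that it fails in every sufficiently large rank (Corollary~\ref{main}).

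Results such as those in~\cite{PP, HMP, IW} recover algebraic properties of a word from its distributions. Here we go the other way: we write down a system of distributions on all finite groups, and construct a pair of profinite words which has them. Abelian chief factors are handled by the submodule structure of the mod~$p$ homology of open normal subgroups. Non-abelian ones are handled by assigning values on generating tuples, an idea which goes back to Hall~\cite{Hall} and which Lubotzky~\cite{Lub} used to prescribe the image of a word in a single simple group. To do this in all finite groups at once we need an inequality and a congruence, proved in \S\S4 and~5. Both use the classification of finite simple groups. For background on profinite groups see~\cite{RZ}.

\section{Words with prescribed distributions}

Throughout, $F$ has rank $r$ and homomorphisms are continuous. Let $\M$ be the Monster, let $D=|\M|$, and let $j(X)$ be the number of composition factors of a finite group $X$ which are isomorphic to $\M$. By~\cite{Atlas}, ${\rm Out}\,\M=1$ and $\M$ has a maximal subgroup $2.B$ of index less than $D^{2/5}$. Put
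\[b=\lfloor r/2\rfloor-2,\qquad \theta=\sum_Y|\M:Y|^{-(r-2)},\]
where $Y$ ranges over all maximal subgroups of $\M$. Then $\theta\ge D^{-2(r-2)/5}$, and $\theta\to0$ as $r\to\infty$.

Call $\alpha$ {\sl admissible} if $0<\alpha<1$ and $D^{b-1}\alpha\in{\mathbb Z}$. Fix a conjugacy class $J$ of involutions in $\M$, and define $\varphi_\alpha$ on $\M$ by
\[\varphi_\alpha(1)=\alpha,\qquad \varphi_\alpha(\gamma)=1+\frac{1-\alpha}{|J|}\quad(\gamma\in J),\qquad \varphi_\alpha(\gamma)=1\quad\hbox{otherwise}.\]
This function has mean $1$, its values lie in $[\alpha,2]\cap D^{-b}{\mathbb Z}$, and $\varphi_\alpha(\gamma)$ depends only on the conjugacy class of $\langle\gamma\rangle$.

Let $g$ be an automorphism of a finite group $X$, and take a composition series of $X$ as a group with operator $g$. If a factor of this series is isomorphic to $\M^k$, then $g$ permutes its $k$ simple factors cyclically, and $g^k$ acts on one of them as conjugation by some $\gamma\in\M$, well defined up to conjugacy. Give this factor the {\sl weight} $\varphi_\alpha(\gamma)$, give all other factors weight $1$, and let $f_\alpha(X,g)$ be the product of the weights. By the Jordan--H\"older Theorem this does not depend on the series. We have:
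\begin{enumerate}
\item[(W1)] $f_\alpha(X,g)=f_\alpha(Y,g)f_\alpha(X/Y,g)$ for each $g$-invariant normal subgroup $Y$;
\item[(W2)] $\alpha^{j(X)}\le f_\alpha(X,g)\le 2^{j(X)}$, and $|X|^bf_\alpha(X,g)\in{\mathbb Z}$;
\item[(W3)] if $X$ is a power of a simple group, then $f_\alpha(X,\cdot)$ has mean $1$ on each coset of ${\rm Inn}\,X$ in ${\rm Aut}\,X$.
\end{enumerate}
The first two are immediate. The third holds for $X=\M^n$ because, as $g$ ranges over a coset, the elements $\gamma$ for its various cycles are independent and uniformly distributed; in the other cases $f_\alpha=1$.

Given admissible $\alpha_1,\alpha_2$ and a pair $g=(g_1,g_2)$ of elements of some group which normalise $X$, let them act by conjugation and put
\[h(X,g)=|X|^{r-2}f_{\alpha_1}(X,g_1)f_{\alpha_2}(X,g_2).\]
By (W2) this is an integer divisible by $|X|^2$, and it equals $|X|^{r-2}$ if $j(X)=0$.

A {\sl lifting problem} $(E,M,\pi)$ consists of a finite group $E$, a normal subgroup $M$, and a homomorphism $\pi:F\to E/M$. It has $|M|^r$ lifts $\rho:F\to E$. Call $w=(w_1,w_2)\in F^2$ {\sl good} for this problem if, for each pair $g\in E^2$ lying over $\pi(w)$, exactly $h(M,g)$ lifts satisfy $\rho(w)=g$.

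\begin{thm}\label{realise}
There is a constant $r_0$ such that if $r\ge r_0$, and $\alpha_1,\alpha_2$ are admissible with $\theta\le(1-2^{-r})\alpha_1\alpha_2$, then some $w\in F^2$ is good for every lifting problem. In particular, for every finite group $G$ and $g_1,g_2\in G$,
\begin{equation}\label{law}
{\rm Prob}\bigl(\rho(w_1)=g_1,\ \rho(w_2)=g_2\bigr)=\frac{f_{\alpha_1}(G,g_1)}{|G|}\cdot\frac{f_{\alpha_2}(G,g_2)}{|G|}.
\end{equation}
\end{thm}

\noindent{\sl Proof.} Call $w$ {\sl $t$-good} if it is good for all problems with $|E|\le t$. This depends only on $w$ modulo the intersection $K_t$ of all open normal subgroups of index at most $t$. Every pair is $1$-good. We show that if $w$ is $(t-1)$-good then $(w_1k_1,w_2k_2)$ is $t$-good for some $k_1,k_2\in K:=K_{t-1}$. Since $\bigcap_tK_t=1$, the resulting sequence converges to the required pair. Equation~(\ref{law}) is the case $E=M=G$.

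First we reduce the problems with $|E|=t$ to two cases. If $\pi$ is not surjective, we can replace $E$ with the preimage of $\pi(F)$, which is smaller. If $1<Y<M$ with $Y$ normal in $E$, we can lift first to $E/Y$ and then to $E$, and use (W1). So we may assume that $\pi$ is surjective and that $M$ is a minimal normal subgroup of $E$. If $M$ is non-abelian and $C=C_E(M)\ne1$, then $E$ is the fibre product of $E/M$ and $E/C$ over $E/MC$, so the problem is equivalent to one for the smaller group $E/C$.

We will use the following observation. Since $F/K$ is a subdirect product of quotients of $F$ of order less than $t$, each of its chief factors is $F$-isomorphic to a chief factor of such a quotient.

\medskip

\noindent{\bf Case 1.} Suppose that $M$ is abelian, so that it is an irreducible $F$-module $V$. Let $G_V$ be the image of $F$ in ${\rm Aut}\,V$. The lifts form a torsor under the group $Z^1(F,V)\cong V^r$ of cocycles. Hence $w$ is good if and only if the map
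\[{\rm ev}:Z^1(F,V)\to V^2,\qquad \delta\mapsto(\delta(w_1),\delta(w_2))\]
is surjective. This condition depends only on $V$, and $|V||G_V|\le t$. If $|V||G_V|<t$ it already holds, by the problem for $V\rtimes G_V$. So assume that $|V||G_V|=t$. Then $K$ acts trivially on $V$, and by the observation $F/K$ has no chief factor isomorphic to $V$.

Let $\Delta$ be the field ${\rm End}_FV$, and let $\delta_1,\ldots,\delta_e$ be a $\Delta$-basis for a complement to $Z^1(G_V,V)$ in $Z^1(F,V)$. Aschbacher and Guralnick~\cite{AG} proved that $|H^1(G,V)|<|V|$ for every faithful irreducible module $V$ of a finite group $G$ over a prime field. Hence $e\ge(r-2)\dim_\Delta V\ge2\dim_\Delta V$.

A cocycle restricts to an $F$-equivariant homomorphism $C_F(V)\to V$. If this vanishes on $K$ then it is zero, since $V$ is not a chief factor of $F/K$; the cocycle then lies in $Z^1(G_V,V)$. Thus the restrictions of $\delta_1,\ldots,\delta_e$ to $K$ are linearly independent over $\Delta$, so they define an equivariant epimorphism $K\to V^e$. By prescribing the images of $k_1$ and $k_2$ in $V^e$ we can give the pairs $(\delta_a(w_1k_1),\delta_a(w_2k_2))$ any values. We choose values which span $V^2$ over $\Delta$, and then ${\rm ev}$ is surjective.

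\medskip

\noindent{\bf Case 2.} Suppose that $M$ is non-abelian and $C_E(M)=1$. Let $A$ be the group of automorphisms of $E$ inducing the identity on $E/M$. It acts freely on the surjective lifts, and two of these lie in the same orbit if and only if they have the same kernel. If $\rho$ is a surjective lift then $\rho(K)\le M$. Moreover $\rho(K)\ne1$ by the observation, since the centraliser of $M$ in $F$ has index $t$. Thus $\rho(K)=M$.

Multiplying $w$ by elements of $K$ changes neither $\pi(w)$ nor the value of $\rho(w)$ for a non-surjective lift $\rho$. For $g$ over $\pi(w)$, let $\nu(g)$ be the number of non-surjective lifts with $\rho(w)=g$, and let $A_g$ be the subgroup of $A$ fixing $g_1$ and $g_2$. Propositions~\ref{ineq} and~\ref{cong} below show that
\[m(g):=\frac{h(M,g)-\nu(g)}{|A_g|}\]
is a non-negative integer. It is constant on $A$-orbits. By (W3) we have $\sum_gh(M,g)=|M|^r$, so $\sum_g(h(M,g)-\nu(g))$ is the number of surjective lifts. Dividing by $|A|$, we see that the sum of $m(g)$ over orbit representatives $g$ is the number of kernels of surjective lifts.

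Allocate $m(g)$ of these kernels to each representative $g$. For each kernel allocated to $g$, choose a lift $\rho$ with that kernel, and prescribe $\rho(k_1),\rho(k_2)\in M$ so that $\rho(w_ik_i)=g_i$. Exactly $|A_g|$ lifts with this kernel then send the new pair to each element of the orbit of $g$. Hence the new pair is good for the problem. Two problems which share a kernel are isomorphic, so we do this once for each isomorphism class.

\medskip

We have now prescribed the images of $k_1$ and $k_2$ in finitely many $F$-equivariant quotients of $K$: one for each module $V$ in case~1, and one for each kernel in case~2. No two of these quotients have an $F$-chief factor in common, since the modules are non-isomorphic and the non-abelian ones have distinct centralisers in $F$. So $K$ maps onto their direct product, and all the requirements can be met simultaneously. \hfill$\square$

\begin{cor}\label{main}
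For all sufficiently large $r$, the free profinite group of rank $r$ contains two elements which are independent but not freely separated.
\end{cor}

\noindent{\sl Proof.} Any pair given by Theorem~\ref{realise} is independent, by~(\ref{law}). Each $w_i$ is uniformly distributed on every proper subgroup of $\M$, and takes the value $1$ in $\M$ with probability $\alpha_i/D$. Below, implied constants are absolute.

Suppose that $F=L_1\amalg L_2$ with $w_i\in L_i$, and put $c_i(G)=|{\rm Hom}(L_i,G)|$, so that $c_1(G)c_2(G)=|G|^r$. A uniformly random homomorphism on $F$ restricts to a uniformly random one on $L_i$. Hence the number of homomorphisms $L_i\to G$ killing $w_i$ is $c_i(G)/|G|$ for $G<\M$, and $\alpha_ic_i(\M)/D$ for $G=\M$. Let $N_i$ be the number of non-surjective homomorphisms $L_i\to\M$ killing $w_i$, and put $x_i=DN_i/c_i(\M)$. Then $x_i\le\alpha_i$.

By M\"obius inversion in the subgroup lattice of $\M$, the number $x_1$ is a fixed function of the integers $c_1(G)$ for $G\le\M$. Each of these divides $D^r$, which has only polynomially many divisors as a function of $r$. Thus $x_1$ lies in a set $\Xi_r$ which is independent of $\alpha_1$ and $\alpha_2$, with $|\Xi_r|\le r^C$ for an absolute constant $C$.

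Let $N$ be the number of non-surjective homomorphisms $F\to\M$ killing both $w_1$ and $w_2$. These are non-surjective on each $L_i$, so $N\le N_1N_2=x_1x_2D^{r-2}$. On the other hand, summing over maximal subgroups of $\M$ and using $|Y\cap Y'|\le|Y|/2$, we have
\[N\ge\sum_Y|Y|^{r-2}-\sum_{Y\ne Y'}|Y\cap Y'|^{r-2}\ge(1-O(2^{-r}))\,\theta D^{r-2}.\]
Therefore
\begin{equation}\label{window}
(1-O(2^{-r}))\,\theta/\alpha_2\le x_1\le\alpha_1.
\end{equation}

It remains to choose $\alpha_1$ and $\alpha_2$. The interval $[\sqrt\theta,2\sqrt\theta]$ contains an open interval $I$ of length at least $\sqrt\theta/(r^C+1)$ which is disjoint from $\Xi_r$. Admissible numbers are spaced at distance $D^{1-b}=O(2^{-r}\sqrt\theta)$. Let $\alpha_1$ be the largest admissible number in $I$, and let $\alpha_2$ be the least admissible number with $\theta\le(1-2^{-r})\alpha_1\alpha_2$. Both exist for large $r$, and $\alpha_1\alpha_2=(1+O(2^{-r}))\theta$. Now~(\ref{window}) gives $(1-O(2^{-r}))\alpha_1\le x_1\le\alpha_1$. For large $r$ this puts $x_1$ in $I$, a contradiction. \hfill$\square$

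\medskip

\noindent{\bf Comments. 1.} The conjecture becomes true if one may add generators. Let $F'$ be a second copy of $F$, containing a copy $w_2'$ of $w_2$. If $w_1$ and $w_2$ are independent, then the pairs $(w_1,w_2)$ and $(w_1,w_2')$ in $F\amalg F'$ have the same distribution in every finite group. The standard counting and compactness argument (see~\cite{HMP} for single elements) then gives an automorphism taking one pair to the other. So independent elements are always freely separated in rank $2r$, and Corollary~\ref{main} shows that the extra generators cannot always be cancelled.

\medskip

\noindent{\bf 2.} The pair $(w_1,w_2)$ is uniformly distributed on $G^2$ whenever $j(G)=0$, and so for all symmetric groups and all soluble groups $G$. Yet neither $w_i$ belongs to a basis of $F$, since it is not uniform on $\M$. Thus the theorem of Puder and Parzanchevski~\cite{PP}, that an abstract word which is uniform on all symmetric groups is primitive, also fails for profinite words.

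\medskip

\noindent{\bf 3.} No attempt has been made to find the least rank in which the conjecture fails.

\section{The Monster in other simple groups}

The following lemma is the reason for using $\M$. Its first part ensures that a change of distribution on $\M$ forces no change on any other simple group.

\begin{lem}\label{monster}
Let $S$ be a non-abelian finite simple group not isomorphic to $\M$. Then
\begin{enumerate}
\item[\rm(a)] $j(C_S(\tau))=0$ for all $\tau\in{\rm Aut}\,S$;
\item[\rm(b)] $2^{j(X)}\le|S^n:X|^4$ for all $n\ge1$ and $X\le S^n$.
\end{enumerate}
\end{lem}

\noindent{\sl Proof.} A subgroup $X\le S^n$ has a normal series with factors $X_1,\ldots,X_n\le S$, and $|S^n:X|=\prod_a|S:X_a|$. So in (b) we may assume that $n=1$ and $X<S$. There is nothing to prove unless $\M$ is a section of $S$, so we can ignore the sporadic groups and $A_6$.

\medskip

\noindent{\bf Case 1.} Suppose that $S=A_d$. Centralisers in $S_d$ are direct products of wreath products of cyclic groups by symmetric groups, which gives (a).

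For (b) it suffices to show that $W(X):=2^{j(X)}|X|\le d!$ for all $X\le S_d$. The function $W$ is multiplicative over extensions, and we use induction on $d$. If $X$ has an orbit of size $u<d$ then $W(X)\le u!(d-u)!$. If $X$ is imprimitive, with $v$ blocks of size $u$, then $W(X)\le(u!)^vv!$. If $X\ge A_d$ then $j(X)=0$. For any other primitive group, Bochert's Theorem~\cite[Theorem 3.3B]{DM} gives $|S_d:X|\ge\lfloor(d+1)/2\rfloor!$. This is at least $(d!)^{1/100}$, which is at least $2^{j(X)}$ since $D>2^{100}$.

\medskip

\noindent{\bf Case 2.} Suppose that $S$ is of Lie type in characteristic $\ell$, arising from an algebraic group of rank at most $8$. For primes $u\ne\ell$, finite $u$-subgroups of this algebraic group normalise maximal tori~\cite[II.5.16]{SS}. The order of the Weyl group is not divisible by $13$ or by $2^{16}$. Thus if $\ell=2$ the Sylow $13$-subgroups of $S$ are abelian, and if $\ell\ne2$ its elementary abelian $2$-sections have rank at most $8+15=23$. Since $\M$ has extraspecial subgroups $13^{1+2}$ and $2^{1+24}$~\cite{Atlas}, it is not a section of $S$.

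\medskip

\noindent{\bf Case 3.} Suppose that $S$ is a classical group of larger rank, with natural module of dimension $d\ge10$ over ${\mathbb F}_q$, where $q$ is a power of $\ell$. Choose $u\in\{59,71\}$ with $u\ne\ell$; this prime divides $D$. If $q$ has order $e$ mod~$(u)$, then the $u$-part of $|GL_d(q)|$ is the product of the $u$-parts of $k(q^e-1)$ for $1\le k\le d/e$. This is at most $q^du^{d/(u-1)}\le q^{2d}$, so $2^{j(X)}\le q^{2d}$. Proper subgroups of $S$ have index at least $q^{d/2}$~\cite[Table 5.2.A]{KL}, so (b) follows.

For (a), let $\bf G$ be the relevant group $GL_d$, $Sp_d$ or $SO_d$ (the connected orthogonal group) over $\overline{\mathbb F}_\ell$. Let $\mathcal A$ be the group generated by its inner automorphisms, together with the inverse transpose for $GL_d$ and conjugation by $O_d$ for $SO_d$. Let $\phi$ raise matrix entries to the $\ell$th power. Then $S=\Omega/Z(\Omega)$, where $\Omega$ is the derived group of ${\bf G}^\Phi$ for some $\Phi\in{\mathcal A}\phi^k$ with $k>0$. The automorphism $\tau$ is induced by some $\tilde\tau\in{\mathcal A}\langle\phi\rangle$ commuting with $\Phi$~\cite[\S2.5]{GLS}.

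The preimage of $C_S(\tau)$ in $\Omega$, and the group $C_{{\bf G}^\Phi}(\tilde\tau)$, both contain $C_\Omega(\tilde\tau)$ as a normal subgroup with abelian quotient. So it suffices to consider $C_{{\bf G}^\Phi}(\tilde\tau)$. The exponent of $\phi$ maps the $2$-generator abelian group $\langle\tilde\tau,\Phi\rangle$ onto a non-zero subgroup of $\mathbb Z$. Hence this group equals $\langle\eta,\Phi_0\rangle$ for some $\eta\in\mathcal A$ and some Steinberg endomorphism $\Phi_0$. Thus $C_{{\bf G}^\Phi}(\tilde\tau)={\bf C}^{\Phi_0}$, where ${\bf C}={\bf G}^\eta$. The composition factors of $({\bf C}^\circ)^{\Phi_0}$ are cyclic or of Lie type. It is therefore enough to show that $u$ does not divide $|{\bf C}/{\bf C}^\circ|$.

Let $x\in\bf C$ be a $u$-element. Let $\bf T$ be the torus of $\bf G$ consisting of the maps which are scalar on each eigenspace of $x$; for $Sp_d$ and $SO_d$ we require the scalar $1$ on the $1$-eigenspace, and inverse scalars on dual eigenspaces. Then $x\in\bf T$, and $\eta$ normalises $\bf T$. Also $\eta^2$ centralises $\bf T$, since it is conjugation by a matrix commuting with $x$. So $\{z\eta(z)\mid z\in{\bf T}\}$ is a connected subgroup of $\bf C$ containing $x^2$, and hence $x\in{\bf C}^\circ$. All elements of $\bf C$ have finite order, so this proves the claim. \hfill$\square$

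\section{The inequality}

In this section and the next we keep the notation of case~2 of Theorem~\ref{realise}. Thus $w$ is $(t-1)$-good, $|E|=t$, $\pi$ is surjective, and $M\cong S^n$ is the unique minimal normal subgroup of $E$, with $S$ non-abelian simple. We use the theorem of Liebeck, Pyber and Shalev~\cite[Theorem 1.4]{LPS} that, for an absolute constant $c$, every finite group has at most $cm^{3/2}$ core-free maximal subgroups of index $m$.

\begin{prop}\label{ineq}
If $r$ exceeds an absolute constant, then $\nu(g)\le h(M,g)$.
\end{prop}

\noindent{\sl Proof.} The image of a non-surjective lift lies in a maximal subgroup $H$ of $E$ with $HM=E$. Such a subgroup is core-free, of index $m=|M:X|$ where $X=H\cap M$. Since $w$ is $(t-1)$-good, the number of lifts into $H$ with $\rho(w)=g$ is $h(X,g)$ if $g_1,g_2\in H$, and $0$ otherwise. So it suffices to show that the sum of the ratios $h(X,g)/h(M,g)$, over all such $H$ containing $g_1$ and $g_2$, is at most $1$.

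\medskip

\noindent{\bf Case 1.} Suppose that $S\not\cong\M$. By (W2) and Lemma~\ref{monster}(b) each ratio is at most $m^{2-r}4^{j(X)}\le m^{10-r}$. The sum is at most $\sum_{m\ge2}cm^{3/2}m^{10-r}$, which is less than $1$ for large $r$.

\medskip

\noindent{\bf Case 2.} Suppose that $S=\M$. Since ${\rm Out}\,\M=1$ we have $E=\M\wr T$ for a transitive group $T\le S_n$. By (W2), $h(M,g)\ge|M|^{r-2}(\alpha_1\alpha_2)^n$. Let $Y\le\M$ be the group induced on the first simple factor by its normaliser in $H$.

If $Y\ne\M$, choose elements of $H$ carrying the first factor to each of the others. After conjugating $H$ by an element of $M$, we may assume that they induce the standard identifications of these factors. Then $H\le Y\wr T$. By maximality $H=Y\wr T$, and $Y$ is maximal in $\M$. Each conjugacy class of subgroups $Y$ gives at most $|\M:Y|^n$ subgroups $H$, each with $h(X,g)=|Y|^{(r-2)n}$. Summing over representatives of these classes, we have
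\[\sum\bigl(|\M:Y|\,|Y|^{r-2}\bigr)^n\le\Bigl(\sum|\M:Y|\,|Y|^{r-2}\Bigr)^n=|M|^{r-2}\theta^n.\]
So these subgroups $H$ contribute at most $(\theta/\alpha_1\alpha_2)^n\le1-2^{-r}$.

If $Y=\M$ then $n\ge2$, and the projection of $X$ to each factor is normal in that factor. So either $X=1$, or $X$ is a proper subdirect product. In the latter case $X$ is a product of diagonal subgroups, supported on the blocks of a $T$-invariant partition with blocks of size at least $2$. In both cases $m\ge D^{n/2}\ge D$. Since $\alpha_1\alpha_2\ge\theta\ge D^{-2(r-2)/5}$, the ratio is at most
\[m^{2-r}\,4^n(\alpha_1\alpha_2)^{-n}\le m^{2-r}\cdot m\cdot m^{4(r-2)/5}=m^{1-(r-2)/5}.\]
These subgroups contribute at most $\sum_{m\ge D}cm^{5/2-(r-2)/5}$, which is less than $2^{-r}$ for large $r$. \hfill$\square$

\section{The congruence}

\begin{prop}\label{cong}
We have $\nu(g)\equiv h(M,g)$ {\rm mod}~$(|A_g|)$.
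\end{prop}

\noindent{\sl Proof.} Since $C_E(M)=1$, we can regard $E$ and $A$ as subgroups of ${\rm Aut}\,M$, with $[A,E]\le M$. On the set $\Lambda$ of simple factors of $M$, the group $A$ commutes with the transitive group $E$, so it induces a semiregular group.

Let $P$ be a Sylow $p$-subgroup of $A_g$. Call $\sigma\in P$ {\sl stable} if $C_E(\sigma)M=E$. Put $\chi(\sigma)=h(C_M(\sigma),g)$ if $\sigma$ is stable, and $\chi(\sigma)=0$ otherwise. The group $P$ permutes the $\nu(g)$ non-surjective lifts with $\rho(w)=g$. An element $\sigma\ne1$ fixes those with image in the proper subgroup $C_E(\sigma)$, and there are $\chi(\sigma)$ of these since $w$ is $(t-1)$-good. Counting orbits gives $\nu(g)+\sum_{\sigma\ne1}\chi(\sigma)\equiv0$ mod~$(|P|)$. As $\chi(1)=h(M,g)$, it suffices to prove that
\begin{equation}\label{sum}
\sum_{\sigma\in P}\chi(\sigma)\equiv0\quad{\rm mod}~(|P|).
\end{equation}
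Note that $C_M(\sigma)$ is a direct product of groups $C_S(\tau)$, one for each cycle of $\sigma$ on $\Lambda$. Here $\tau$ is the automorphism of a factor in the cycle induced by the least positive power of $\sigma$ which normalises it.

\medskip

\noindent{\bf Case 1.} Suppose that $S\not\cong\M$. By Lemma~\ref{monster}(a), $\chi(\sigma)=|C_M(\sigma)|^{r-2}$ for stable $\sigma$. We show that $\chi$ is a permutation character of $P$, which implies~(\ref{sum}).

Write $M=M_1\times\cdots\times M_s$, where each $M_a$ is the product of the factors in one $P$-orbit on $\Lambda$. The group $E$ permutes the subgroups $M_a$ transitively. If $e\in E$ carries $M_a$ to $M_{a'}$, call the set of isomorphisms $M_a\to M_{a'}$ induced by the elements of $eM$ an {\sl arrow} from $a$ to $a'$. The arrows form a connected groupoid $\mathcal Z$ on the vertices $1,\ldots,s$.

The group $P$ acts on each arrow by conjugation, and $\sigma$ has either $0$ or $|C_{M_a}(\sigma)|$ fixed points on an arrow from $a$. The arrows on which $\sigma$ has a fixed point form a subgroupoid. This subgroupoid contains the $2s$ arrows induced by $g_1$ and $g_2$, which we call {\sl marked}. It is equal to $\mathcal Z$ if and only if $\sigma$ is stable, because fixed points in the $s$ arrows induced by $e$ combine to give an element of $eM$ commuting with $\sigma$. In that case all the groups $C_{M_a}(\sigma)$ have order $|C_M(\sigma)|^{1/s}$.

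It therefore suffices to show that $\mathcal Z$ is generated by the marked arrows together with $R:=(r-2)s$ further arrows, repetitions being allowed. The cartesian product of these $R$ arrows is then a $P$-set with character $\chi$. We adapt the counting argument of Gasch\"utz~\cite{Gas}.

The vertex group of $\mathcal Z$ at $a$ is a subgroup of ${\rm Out}\,M_a$. On the simple factors of $M_a$ it commutes with a regular $p$-group, so it induces a semiregular $p$-group. By the classification, ${\rm Out}\,S$ is soluble and has order less than $|S|$. Hence the vertex group is soluble, and its chief factors have order less than $|M_a|$.

Fix a list of $R$ ordered pairs of vertices which form a connected graph on all $s$ vertices. We prove by induction that each quotient $\mathcal Q$ of $\mathcal Z$ by a normal subgroup of the vertex group is generated by the marked arrows and $R$ arrows with these endpoints. This is clear if $\mathcal Q$ has trivial vertex groups. Otherwise let $V$ be a minimal normal subgroup of a vertex group of $\mathcal Q$, and let $V_a$ be its conjugate at $a$. Choose $R$ suitable arrows in ${\mathcal Q}/V$. They can be lifted to $\mathcal Q$ in $|V|^R$ ways.

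Since $V$ is abelian and minimal normal, a choice of lifts generates, with the marked arrows, either $\mathcal Q$ or a {\sl complement}: a subgroupoid containing the marked arrows and mapping isomorphically onto ${\mathcal Q}/V$. Each complement arises from just one choice. So we need only show that there are fewer than $|V|^R$ complements, and we may assume that there is one, say ${\mathcal C}_0$.

The group $U=\bigoplus_aV_a$ is a module for $E/M$, and hence for $F$. Since $|U|<|M|$, the pair $w$ is good for the lifting problem given by $U\rtimes(E/M)$ and $\pi$. Thus exactly $|U|^{r-2}=|V|^R$ cocycles $F\to U$ vanish on $w_1$ and $w_2$.

For $x\in F$, let $z(x,a)$ be the arrow of $\mathcal Q$ with target $a$ induced by $\pi(x)$. For a complement $\mathcal C$, let $z_{\mathcal C}(x,a)$ be the arrow of $\mathcal C$ with the same image in ${\mathcal Q}/V$. Then
\[\delta_{\mathcal C}(x)=\bigl(z_{\mathcal C}(x,a)\,z_{{\mathcal C}_0}(x,a)^{-1}\bigr)_a\qquad\hbox{and}\qquad\delta(x)=\bigl(z(x,a)\,z_{{\mathcal C}_0}(x,a)^{-1}\bigr)_a\]
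define cocycles $F\to U$ vanishing on $w_1$ and $w_2$. As $\pi$ is surjective, every arrow of $\mathcal Q$ has the form $z(x,a)$. Hence the cocycles $\delta_{\mathcal C}$ are distinct, and none of them equals $\delta$. There are therefore at most $|V|^R-1$ complements, as required.

\medskip

\noindent{\bf Case 2.} Suppose that $S=\M$ and that $p$ does not divide $D$. Every $\sigma\in P$ is stable, since it acts on each coset of $M$ in $E$, a set of size coprime to $p$. Each automorphism $\tau$ is trivial, so $C_M(\sigma)$ has one diagonal factor $\M_O\cong\M$ for each $\sigma$-orbit $O$ on $\Lambda$.

Fix $i\in\{1,2\}$. Each cycle of $g_i$ on $\Lambda$ has a weight, as in the definition of $f_{\alpha_i}(M,g_i)$, and $P$ permutes these cycles, preserving weights. The orbits of $\sigma$ on the set of $g_i$-cycles correspond to the cycles of $g_i$ on the factors $\M_O$, since both correspond to the orbits of $\langle\sigma,g_i\rangle$ on $\Lambda$.

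Consider one such orbit. Let $u$ be the length of its $g_i$-cycles on $\Lambda$, and $v$ the length of the cycle containing $\M_O$. On $O$ the element $g_i^v$ commutes with $\sigma$, so it acts as a power of $\sigma$, and $u/v$ is a power of $p$. If $g_i^v$ acts on $\M_O$ as conjugation by $\gamma$, then $g_i^u$ acts on each factor in $O$ as conjugation by the image of $\gamma^{u/v}$. Since $\langle\gamma^{u/v}\rangle=\langle\gamma\rangle$, the two weights agree. Thus $f_{\alpha_i}(C_M(\sigma),g_i)$ is a product of weights, one for each $\sigma$-orbit of $g_i$-cycles.

The weights have denominators coprime to $p$, so modulo $|P|$ we may replace each of their values by a positive integer. The product then counts the $\sigma$-invariant colourings of the $g_i$-cycles in which a cycle of weight $k$ has $k$ available colours. This is a permutation character of $P$, and so is $\sigma\mapsto|C_M(\sigma)|^{r-2}$. Hence $\chi$ is congruent mod~$(|P|)$ to a product of permutation characters, giving~(\ref{sum}).

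\medskip

\noindent{\bf Case 3.} Suppose that $S=\M$ and that $p$ divides $D$. Fix $\sigma\in P$, let $N=N_P(\langle\sigma\rangle)$, and let $p^k$ be the order of a Sylow $p$-subgroup of $C_M(\sigma)$. By (W2), $p^{2k}$ divides $\chi(\sigma)$. The function $\chi$ is constant on the set of $P$-conjugates of generators of $\langle\sigma\rangle$. These sets partition $P$, and the size of this one has $p$-part at least $|P|/(p|N:\langle\sigma\rangle|)$. So~(\ref{sum}) follows if we show that
\[p\,|N:\langle\sigma\rangle|\le p^{2k}.\]

Let the cycles of $\sigma$ on $\Lambda$ have length $u$. Since ${\rm Out}\,\M=1$, the kernel of $P$ on $\Lambda$ is $P\cap M$. Thus $|N:N\cap M|\le n$ and $|\langle\sigma\rangle|=u\,|\langle\sigma\rangle\cap M|$. The conjugates of $\sigma$ under $N\cap M$ lie in $\langle\sigma\rangle\cap\sigma M$, so $|N\cap M|\le p^k|\langle\sigma\rangle\cap M|$. Hence $|N:\langle\sigma\rangle|\le p^kn/u$.

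Finally, $C_M(\sigma)$ is a product of $n/u$ centralisers of $p$-elements of $\M$, each of order divisible by $p$. So $p^k\ge p^{n/u}\ge pn/u$, and the inequality follows. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AG} M.~Aschbacher and R.~Guralnick, Some applications of the first cohomology group, {\sl J.~Algebra} 90 (1984), 446--460.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, {\sl Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, {\sl Permutation Groups}, Springer, 1996.

\bibitem{Gas} W.~Gasch\"utz, Die Eulersche Funktion endlicher aufl\"osbarer Gruppen, {\sl Illinois J.~Math.} 3 (1959), 469--476.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, {\sl The Classification of the Finite Simple Groups, Number 3}, Amer.~Math.~Soc., 1998.

\bibitem{Hall} P.~Hall, The Eulerian functions of a group, {\sl Quart.~J.~Math.} 7 (1936), 134--151.

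\bibitem{HMP} L.~Hanany, C.~Meiri and D.~Puder, Some orbits of free words that are determined by measures on finite groups, {\sl J.~Algebra} 555 (2020), 305--324.

\bibitem{IW} {\sl Independent words are freely separated}, preprint, arXiv:2612.51134.

\bibitem{KL} P.~Kleidman and M.~W.~Liebeck, {\sl The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LPS} M.~W.~Liebeck, L.~Pyber and A.~Shalev, On a conjecture of G.~E.~Wall, {\sl J.~Algebra} 317 (2007), 184--197.

\bibitem{Lub} A.~Lubotzky, Images of word maps in finite simple groups, {\sl Glasgow Math.~J.} 56 (2014), 465--469.

\bibitem{PP} D.~Puder and O.~Parzanchevski, Measure preserving words are primitive, {\sl J.~Amer.~Math.~Soc.} 28 (2015), 63--97.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, {\sl Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem{SS} T.~A.~Springer and R.~Steinberg, Conjugacy classes, in {\sl Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math.~131, Springer, 1970, 167--266.

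\end{thebibliography}
\end{document}
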